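\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PA}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dq}{/\!\!/}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\bC}{\mathbf{C}}

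\title{Classification of exchange relation planar algebras through chains of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify subfactorizable fusion bialgebras with exchange relations in every dimension. Their isomorphism classes are in bijection with those of reduced chains of homomorphisms of finite groups, in which each surjective arrow is labelled by a Jones index or by a prime and a character. Lu and Liu had reached dimension 5 by a computer sieve. Our proof uses no computer. It shows that the fusion graph of a minimal projection of maximal trace forces a wedge product decomposition, and that all the resulting wedge products are unitary. Examples beyond free and tensor products of the known basic ones first appear in dimension 6. We also prove that 6 is the smallest dimension of 2-boxes for an exchange relation planar algebra whose two 2-box algebras are both non-abelian. These results answer four questions of Lu and Liu.
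\end{abstract}

\section{Introduction}

The idea of classifying subfactor planar algebras by the complexity of their skein theory is due to Bisch and Jones. For planar algebras generated by 2-boxes, a basic case is Landau's exchange relation \cite{Lan02}. Exchange relation planar algebras with 3-dimensional 2-box space were determined in \cite{BJ00,BJ03}, and those with 4-dimensional 2-box space in \cite{Liu16}.

Lu and Liu \cite{LL24} settled dimension 5 when the 2-box algebra $\PA_{2,+}$ is abelian: only the group $\ZZ_5$ and free products occur. To our knowledge, no classification has appeared in a larger dimension. They asked for a classification in all dimensions, up to finite groups \cite[Questions 1 and 2]{LL24}. We give one in this paper.

An abelian 2-box algebra, with its trace, dual and convolution, is a fusion bialgebra in the sense of \cite{LPW21}. We normalize the basis so that it consists of the minimal projections.

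\begin{definition}\label{def:fb}
A \textbf{fusion bialgebra} is a finite set $H\ni1$ with an involution $r\mapsto\bar r$ and an associative product $p_r*p_s=\sum_tN_{rs}^tp_t$ on the vector space $\CC H$ with basis $\{p_r\}_{r\in H}$, such that
\begin{enumerate}[label=(\arabic*)]
\item $N_{rs}^t\ge0$, $p_1$ is the unit, and $p_r\mapsto p_{\bar r}$ is an anti-automorphism;
\item $N_{rs}^1=\delta_{s,\bar r}k_r$, where $k_r=k_{\bar r}>0$ and $p_r\mapsto k_r$ is a character.
\end{enumerate}
The number $k_r$ is the \textbf{valency} of $r$. We call $H$ \textbf{subfactorizable} if it is the 2-box space of an irreducible subfactor planar algebra. We say that $H$ \textbf{has exchange relations} if it is the 2-box space of an exchange relation planar algebra.
\end{definition}

Let $\mathcal J=\{4\cos^2(\pi/j):j\ge5\}\cup[4,\infty)$ be the set of Jones indices larger than $2$ \cite{Jon83}. There are three basic kinds of examples:
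\begin{itemize}
\item a finite group $G$, from the group planar algebra $\PA^G$;
\item $TL_\mu=\{1,r\}$ with $p_r*p_r=(\mu-1)p_1+(\mu-2)p_r$, from the Temperley-Lieb-Jones planar algebra of index $\mu\in\mathcal J$;
\item $D_\ell=\ZZ_\ell/\{\pm1\}$ for a prime $\ell\ge5$, whose basis consists of the orbit sums in $\CC\ZZ_\ell$, from the group-subgroup planar algebra $\PA^{\ZZ_2\subset\ZZ_\ell\rtimes\ZZ_2}$.
\end{itemize}

We glue these by the wedge product $K\wedge_\phi B$. It replaces a subgroup of $B$ by a fusion bialgebra $K$ that is graded by this subgroup through a map $\phi$ (Def.~\ref{def:wedge}). For trivial $\phi$ it is the free product. As an algebraic operation it is well known: it is Voit's substitution of hypergroups \cite{Voi94}, and the wedge product of Schur rings, association schemes and table algebras \cite{LM96,Muz09,Bag15}. Our key result is similar in form to the Leung-Man theorem on Schur rings over cyclic groups \cite{LM96}.

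\begin{theorem}\label{thm:key}
A fusion bialgebra $H\neq\{1\}$ has exchange relations if and only if $H\cong K\wedge_\phi B$, where $K$ has exchange relations, $\phi$ is a grading of $K$ by a finite group $G$, and one of the following holds:
\begin{enumerate}[leftmargin=12ex]
\item[$\tG$:] $\phi$ is not surjective and $B=G$;
\item[$\tT(\mu)$:] $\phi$ is surjective and $B=TL_\mu\times G$, with $\mu\in\mathcal J$;
\item[$\tD(\ell,\chi)$:] $\phi$ is surjective and $B=D_\ell\rtimes_\chi G$, with $\ell\ge5$ a prime and $\chi\colon G\to\FF_\ell^\times/\{\pm1\}$ a homomorphism.
\end{enumerate}
\end{theorem}

\subsection*{The classification scheme}

Our starting point is the theorem of Lu and Liu that exchange relations correspond to forest fusion graphs. Where they enumerate all forests, we examine a single well-chosen one.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=10ex]
\item Realize the three kinds of wedge products by subfactor planar algebras (Theorem~\ref{thm:unitary}).
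\item Show that the elements of maximal valency have a common normal stabilizer (Lemma~\ref{lem:stab}).
\item Identify the quotient by this stabilizer (Proposition~\ref{prop:top} and Theorem~\ref{thm:decomp}).
\item Iterate, and record the gradings as group homomorphisms (Section~\ref{sec:chains}).
\end{enumerate}

Step 1 settles consistency and unitarity together, because every example is found inside a subfactor built from smaller ones. Step 2 uses only the absence of 4-cycles. Step 3 uses the leaves of the forest and the comparison of projections in the 3-box space. Step 4 produces the following invariant.

\begin{definition}\label{def:chain}
A \textbf{chain} $\bC$ is a sequence of homomorphisms of finite groups
\[
\{1\}=G_0\xrightarrow{\phi_1}G_1\xrightarrow{\phi_2}\cdots\xrightarrow{\phi_m}G_m,\qquad m\ge0,
\]
with labelled arrows. A non-surjective arrow has the label $\tG$. A surjective arrow $\phi_i$ has a label $\tT(\mu)$ or $\tD(\ell,\chi)$ as in Theorem~\ref{thm:key}, with $G=G_i$. We write $B_i$ for the corresponding $B$. The chain is \textbf{reduced} if $\phi_i$ is non-injective whenever $\phi_{i-1}$ and $\phi_i$ both have the label $\tG$. An isomorphism of chains is a sequence of group isomorphisms that respects the arrows and the labels.
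\end{definition}

\begin{theorem}\label{thm:main}
Iterated wedge products define a bijection $\bC\mapsto\PA(\bC)$ from isomorphism classes of reduced chains to isomorphism classes of exchange relation planar algebras with abelian $\PA_{2,+}$. We have
\[
\dim\PA(\bC)_{2,\pm}=1+\sum_{i=1}^m\bigl(|B_i|-|\phi_i(G_{i-1})|\bigr).
\]
The index is the product over the arrows of $[G_i:\phi_i(G_{i-1})]$, $\mu$ or $\ell$, according to the label.
\end{theorem}

In particular, the only examples of index larger than $1$ without non-trivial biprojections are the groups of prime order, $TL_\mu$ and $D_\ell$. Table~\ref{tab:count} counts the reduced chains in small dimensions. Its first four columns recover the earlier classifications.

\begin{table}[htbp]
\centering
\begin{tabular}{lrrrrrr}
\toprule
$\dim\PA_{2,\pm}$&2&3&4&5&6&7\\
\midrule
All families&2&6&20&61&203&646\\
Not free products&2&2&4&1&15&2\\
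\bottomrule
\end{tabular}
\caption{Reduced chains, where chains that differ only in the parameters $\mu$ count as one family.}
\label{tab:count}
\end{table}

Passing to the dual planar algebra, Theorem~\ref{thm:main} also covers the case where $\PA_{2,-}$ is abelian. We do not classify the remaining case, which includes all finite dimensional Kac algebras that are neither commutative nor cocommutative. We do determine where it begins, which answers \cite[Questions 3 and 4]{LL24}.

\begin{theorem}\label{thm:nonab}
If $\PA$ is an exchange relation planar algebra and both $\PA_{2,+}$ and $\PA_{2,-}$ are non-abelian, then $\dim\PA_{2,\pm}\ge6$. Equality is attained at index $4+2\sqrt3$. The list in dimension $5$, namely $\PA^{\ZZ_5}$ and free products, is complete without any commutativity assumption.
\end{theorem}

Positivity is used throughout. For non-unitary categories with exchange relations see \cite{DS26}, which also reports work in progress of Liu and Lu in that setting. For recent work on triangle relations see \cite{LiL26}.

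\section{Preliminaries}

\subsection{Subfactor planar algebra and exchange relation}

Let $\PA$ be an irreducible subfactor planar algebra \cite{Jon99} with circle parameter $\delta$, and put $A=\PA_{2,+}$. We write $\id$ for the identity of $A$, $e$ for the Jones projection, $\bar x$ for the dual of $x$, and $\tr$, $\tr_3$ for the unnormalized Markov traces on 2-boxes and 3-boxes. The projection $e$ is minimal and central.

Our convolution $x*y$ is $\delta$ times the horizontal composition used in \cite{Liu16,LL24}. Thus
\begin{equation}\label{eq:conv}
e*x=x*e=x,\qquad \id*x=x*\id=\tr(x)\,\id,\qquad \tr(e(x*y))=\tr(x\bar y).
\end{equation}
The string Fourier transform, multiplied by $\delta$, identifies the algebra $(A,*)$ with $\PA_{2,-}$. It identifies $\tau(x):=\tr(ex)$ with the normalized trace.

We embed $A$ in $\PA_{3,+}$ by adding a string on the right. Let $\hat x\in\PA_{3,+}$ be the image of $x$ in $\PA_{2,-}$ with a string added on the left. Then $\hat e=1$ and $\widehat{\id}=\delta^2e_2$, where $e_2$ is the second Jones projection. A product of subspaces denotes the linear span of the products.

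\begin{definition}
A subspace $\mathcal B\subseteq A$ satisfies the \textbf{exchange relation} if
\begin{equation}\label{eq:exchange}
\hat{\mathcal B}\mathcal B\subseteq\mathcal B\hat{\mathcal B}+\mathcal Be_2\mathcal B .
\end{equation}
We call $\PA$ an \textbf{exchange relation planar algebra} if $A$ generates $\PA$ and satisfies \eqref{eq:exchange}.
\end{definition}

We use the following results, from \cite[Theorem 1]{Lan02} and \cite[Proposition 2.24 and Theorem 2.26]{Liu16}.

\begin{theorem}[Landau, Liu]\label{thm:landau}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Suppose a subspace $\mathcal B\subseteq A$ contains $e$ and $\id$, is closed under adjoint, dual, multiplication and convolution, and satisfies \eqref{eq:exchange}. Then the planar subalgebra generated by $\mathcal B$ is spanned by $\mathcal B$-labelled tangles without internal faces. In particular, it is an exchange relation planar algebra with 2-box space $\mathcal B$.
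\item An exchange relation planar algebra with $\dim\PA_{2,+}=n$ has $\dim\PA_{3,+}\le n^2+(n-1)^2$.
\item An exchange relation planar algebra is determined up to isomorphism by the trace, adjoint, dual, multiplication and convolution of its 2-boxes.
\end{enumerate}
\end{theorem}

\subsection{Fusion bialgebra}

If $A$ is abelian, its minimal projections $\{p_r\}_{r\in H}$ form a fusion bialgebra with $p_1=e$ and $k_r=\tr(p_r)$ \cite{LPW21}. The basis used in \cite{LPW21} is $\{k_r^{-1/2}p_r\}$. By Theorem~\ref{thm:landau}(3), classifying exchange relation planar algebras with abelian $A$ is the same as classifying fusion bialgebras with exchange relations.

Definition~\ref{def:fb} is also that of a standard table algebra, and the facts in this subsection are standard in that theory \cite{Bla09}. Frobenius reciprocity reads
\begin{equation}\label{eq:frob}
k_tN_{rs}^t=k_sN_{\bar rt}^s=k_rN_{t\bar s}^r,\qquad\text{so that}\qquad \sum_sN_{rs}^t=k_r,\quad\sum_rN_{rs}^t=k_s.
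\end{equation}
Put $rs=\{t:N_{rs}^t\ne0\}$. This extends to an associative product of subsets of $H$, and we identify a singleton with its element. By \eqref{eq:frob}, the conditions $t\in rs$, $s\in\bar rt$ and $r\in t\bar s$ are equivalent. For $X\subseteq H$ put $p_X=\sum_{r\in X}p_r$ and $k(X)=\sum_{r\in X}k_r$. In the subfactorizable case $k(H)$ is the index.

\begin{lemma}\label{lem:val}
For non-empty $X,Y\subseteq H$ we have $k(XY)\ge\max\{k(X),k(Y)\}$. Moreover, $k(XY)=k(X)$ if and only if $XY\bar Y=X$.
\end{lemma}
\begin{proof}
By \eqref{eq:frob}, the coefficient of $p_t$ in $p_X*p_Y$ is at most $k(Y)$, with equality exactly when $t\bar Y\subseteq X$. Applying the character $k$ gives $k(X)k(Y)\le k(Y)k(XY)$, with equality exactly when $XY\bar Y\subseteq X$. The reverse inclusion holds since $1\in Y\bar Y$. Taking duals gives $k(XY)\ge k(Y)$.
\end{proof}

We always have $k_r\ge1$, with equality if and only if $r\bar r=\{1\}$. Such an element is called \textbf{thin}. The thin elements form a group $\Theta(H)$. Convolution with a thin element, on either side, permutes the basis and preserves valencies.

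A non-empty subset $M$ is \textbf{closed} if $MM\subseteq M$. Then $1\in M=\bar M$ by Lemma~\ref{lem:val}, so $M$ is a fusion bialgebra. The element $\varepsilon=p_M/k(M)$ is an idempotent for convolution. The \textbf{quotient} $H\dq M$ is the set of double cosets $MrM$. It is a fusion bialgebra with algebra $\varepsilon*\CC H*\varepsilon$, basis $p_{MrM}/k(M)$ and valencies $k(MrM)/k(M)$.

The direct product of fusion bialgebras is given by the tensor product of algebras. If a group $G$ acts on a fusion bialgebra $S$ through $\chi$, then $S\rtimes_\chi G$ is the set $S\times G$ with the multiplication of the skew group algebra. Note that
\begin{equation}\label{eq:aut}
\operatorname{Aut}(TL_\mu)=\{1\},\qquad\operatorname{Aut}(D_\ell)=\FF_\ell^\times/\{\pm1\}.
\end{equation}
Indeed, $\FF_\ell^\times/\{\pm1\}$ acts simply transitively on the non-trivial elements of $D_\ell$, and each of them generates the algebra.

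A \textbf{grading} of $K$ by a group $G$ is a map $\phi\colon K\to G$ with $\phi(t)=\phi(r)\phi(s)$ whenever $t\in rs$. Its image is a subgroup and its kernel $M=\phi^{-1}(1)$ is closed. The fibre containing $r$ is $Mr=rM$, which has total valency $k(M)$ by Lemma~\ref{lem:val}. By \eqref{eq:frob},
\begin{equation}\label{eq:fibre}
p_r*p_{\phi^{-1}(g)}=k_r\,p_{\phi^{-1}(\phi(r)g)},\qquad p_{\phi^{-1}(g)}*p_r=k_r\,p_{\phi^{-1}(g\phi(r))}.
\end{equation}
In particular $K\dq M\cong\phi(K)$.

\subsection{Fusion graph}

The \textbf{fusion graph} $\Gamma_r$ has a black and a white copy of $H$ as its vertices. Black $s$ is joined to white $t$ when $t\in rs$. So black $s$ has degree $|rs|$, white $t$ has degree $|\bar rt|$, and thin vertices are leaves. We say that $H$ is \textbf{forest} if every $\Gamma_r$ is a forest.

\begin{theorem}[Lu-Liu {\cite[Sections 2 and 4]{LL24}}]\label{thm:LL}
Suppose $A$ is abelian. The vectors $p_r\hat p_sp_t$ are pairwise orthogonal, and $p_r\hat p_sp_t\neq0$ if and only if $t\in rs$. If $\PA$ is an exchange relation planar algebra, then these vectors span $\PA_{3,+}$ and $H$ is forest.
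\end{theorem}

We need their converse for subalgebras of $A$. The argument is theirs.

\begin{lemma}\label{lem:sub}
Suppose $A$ is abelian. Let $\{q_r\}_{r\in H}$ be non-zero projections in $A$ with sum $\id$ and with $q_1=e$, whose span $\mathcal B$ is closed under dual and convolution. If the fusion bialgebra $H$ that they form is forest, then $H$ has exchange relations. In particular, a fusion bialgebra has exchange relations if and only if it is subfactorizable and forest.
\end{lemma}
\begin{proof}
Expanding in minimal projections shows that $q_r\hat q_sq_t=0$ unless $t\in rs$. If $t\in rs$, delete this edge from $\Gamma_r$ and let $C$ be the component of white $t$. It does not contain black $s$, so
\[
q_r\hat q_sq_t=\sum_{\text{white }t'\in C}q_r\,\widehat{\id}\,q_{t'}-\sum_{\text{black }s'\in C}q_r\hat q_{s'}\,\id .
\]
Indeed, after expanding $\id$, every edge of $C$ occurs once with each sign. Summing over $r$ gives \eqref{eq:exchange}, and Theorem~\ref{thm:landau}(1) applies.
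\end{proof}

\begin{example}\label{ex:forest}
The fusion graph of a thin element is a matching. For $S=TL_\mu$ or $D_\ell$ and $s\ne1$, the graph $\Gamma_s$ is a path. In $S\rtimes_\chi G$, the graph $\Gamma_{(s,g)}$ is a disjoint union of $|G|$ copies of $\Gamma_s$. Hence every $B$ in Theorem~\ref{thm:key} is forest.
\end{example}

\section{Wedge product and unitarity}

\begin{definition}\label{def:wedge}
Let $K$ and $B$ be fusion bialgebras, and let $\phi\colon K\to\Theta(B)$ be a grading with kernel $M$. Put $w=k(M)$. The \textbf{wedge product} $H=K\wedge_\phi B$ is the set $K\sqcup(B\setminus\phi(K))$. Let $\pi\colon H\to B$ be $\phi$ on $K$ and the inclusion elsewhere. The involution is inherited, $K$ keeps its product, and for $r\in K$ and $b,c\notin K$,
\begin{equation}\label{eq:wedge}
p_r*p_b=k_r\,p_{\phi(r)b},\qquad p_b*p_r=k_r\,p_{b\phi(r)},\qquad p_b*p_c=w\sum_{t\in H}N_{bc}^{\pi(t)}p_t,
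\end{equation}
where the coefficients $N$ are those of $B$. The valency of $b$ is $w$ times its valency in $B$.
\end{definition}

This is a fusion bialgebra \cite{Voi94,Bag15}. In the cases we need, that also follows from the proof of Theorem~\ref{thm:unitary}.

\begin{lemma}\label{lem:recog}
Let $K$ be a closed subset of $H$, and let $\phi\colon K\to\Theta(B)$ be a grading with kernel $M$. Then $H$ is the wedge product $K\wedge_\phi B$ if and only if $MbM=\{b\}$ for all $b\notin K$ and there is an isomorphism $H\dq M\cong B$ sending $MrM$ to $\phi(r)$ for all $r\in K$.
\end{lemma}
\begin{proof}
Assume the two conditions, and identify $\CC B$ with $\varepsilon*\CC H*\varepsilon$, where $\varepsilon=p_M/w$. For $b\notin K$, the element $p_b$ is $w$ times the basis element of $B$ labelled by $b$. For $r\in K$, the element $p_r*\varepsilon=\varepsilon*p_r$ is $k_r$ times the basis element labelled by $\phi(r)$, by \eqref{eq:fibre}. These two facts give \eqref{eq:wedge}. Conversely, \eqref{eq:wedge} gives $MbM=\{b\}$. Together with \eqref{eq:fibre}, it shows that the elements $p_{\pi^{-1}(c)}/w$, $c\in B$, multiply as the basis of $B$.
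\end{proof}

\begin{lemma}\label{lem:wedgeforest}
If $K$ and $B$ are forest, then so is $K\wedge_\phi B$.
\end{lemma}
\begin{proof}
For $r\in K$, the graph $\Gamma_r$ is the disjoint union of the fusion graph of $r$ in $K$ and a matching. Let $b\notin K$. By \eqref{eq:wedge}, $t\in bs$ if and only if $\pi(t)\in b\,\pi(s)$. So $\Gamma_b$ arises from the fusion graph of $b$ in $B$ by replacing each vertex in $\phi(K)$ by several copies. These vertices are leaves, and no two of them are adjacent because $b\notin\phi(K)$. Copying such leaves creates no cycle.
\end{proof}

\begin{lemma}\label{lem:closure}
The class of subfactorizable fusion bialgebras is stable under direct products, closed subsets, quotients, and $K\mapsto K^d\rtimes\mathfrak S_d$, where the symmetric group permutes the factors.
\end{lemma}
\begin{proof}
Direct products come from tensor products of planar algebras. Let $K$ be subfactorizable. By \cite{Pop95,Jon99}, it comes from an irreducible finite index inclusion $\mathcal N\subset\mathcal M$ of $\mathrm{II}_1$ factors. The $p_r$ are the projections onto the irreducible $\mathcal N$-$\mathcal N$ sub-bimodules $X_r$ of $L^2(\mathcal M)$, which are pairwise inequivalent.

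If $M\subseteq K$ is closed, then $p_M$ is a biprojection, so it defines an intermediate subfactor $\mathcal Q$ \cite{Bis94}. The 2-box spaces of $\mathcal N\subset\mathcal Q$ and $\mathcal Q\subset\mathcal M$ are the cut-downs $p_MAp_M$ and $\varepsilon*A*\varepsilon$; see \cite{Bak16} and \cite[Section 2]{Liu16}. Their fusion bialgebras are $M$ and $K\dq M$.

Finally, consider $\mathcal N^{\otimes d}\subset\mathcal M^{\otimes d}\rtimes\mathfrak S_d$. The $L^2$-space of the crossed product is the direct sum of the irreducible bimodules $(X_{r_1}\otimes\cdots\otimes X_{r_d})u_\sigma$. For a fixed $\sigma$ they are pairwise inequivalent. Restrict one of them to the $i$-th copy of $\mathcal N$ on the left and the $j$-th copy on the right. If $\sigma(j)=i$, we get a multiple of $X_{r_i}$. Otherwise we get a sub-bimodule of a multiple of the coarse bimodule, which has no irreducible sub-bimodule. So the bimodule determines $\sigma$, and the decomposition is multiplicity free. Hence the inclusion is irreducible with abelian 2-box algebra. Convolution with the projection onto $L^2(\mathcal N^{\otimes d})u_\sigma$ multiplies a sub-bimodule by $u_\sigma$ on the same side. Thus the fusion bialgebra is $K^d\rtimes\mathfrak S_d$.
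\end{proof}

\begin{theorem}\label{thm:unitary}
If $K$ has exchange relations and $\phi$, $B$ are as in Theorem~\ref{thm:key}, then $K\wedge_\phi B$ has exchange relations.
\end{theorem}
\begin{proof}
The wedge product is forest by Example~\ref{ex:forest} and Lemma~\ref{lem:wedgeforest}. By Lemma~\ref{lem:sub}, it is enough to realize it by projections with sum $\id$ in a subfactorizable fusion bialgebra. Let $M$ be the kernel of $\phi$.

\textbf{Type $\tG$.} Let $F=\phi(K)$, and let $g_1=1,g_2,\dots,g_d$ represent the left cosets of $F$ in $G$. For $g\in G$, define $\sigma\in\mathfrak S_d$ and $f_1,\dots,f_d\in F$ by $gg_j=g_{\sigma(j)}f_{\sigma(j)}$. The map $g\mapsto(f_1,\dots,f_d;\sigma)$ is the classical monomial embedding of $G$ in $F^d\rtimes\mathfrak S_d$. We have $g\in F$ if and only if $\sigma(1)=1$, and then $f_1=g$.

The map $\phi$ induces a surjective grading $\Phi\colon K^d\rtimes\mathfrak S_d\to F^d\rtimes\mathfrak S_d$. Put
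\[
L=\Phi^{-1}(G),\qquad C=C_1\times\cdots\times C_d=\{1\}\times M\times\cdots\times M,\qquad H=L\dq C .
\]
By Lemma~\ref{lem:closure}, $H$ is subfactorizable. The double coset of $(r_1,\dots,r_d;\sigma)\in\Phi^{-1}(g)$ is
\[
\Bigl(\prod_{i=1}^d C_i\,r_i\,C_{\sigma^{-1}(i)}\Bigr)\times\{\sigma\}.
\]
If $g\notin F$, then $\sigma(1)\ne1$ and the $i$-th factor is $Mr_i$ for every $i$. So the double coset is the whole fibre $\Phi^{-1}(g)$.

If $g\in F$, the double coset is $\{r_1\}\times Y_g$, where $\phi(r_1)=g$ and $Y_g$ is the fibre of $K^{d-1}\rtimes\mathfrak S_{d-1}$ over $(f_2,\dots,f_d;\sigma)$. Its basis element is $p_{r_1}\otimes v_g$, with $v_g=p_{Y_g}/k(M)^{d-1}$. By \eqref{eq:fibre}, $v_g*v_h=v_{gh}$. So these double cosets form a closed subset of $H$ isomorphic to $K$.

Thus $\Phi$ induces a surjective grading $H\to G$ that extends $\phi$, has kernel $M$, and has singleton fibres outside $K$. By Lemma~\ref{lem:recog}, $H=K\wedge_\phi G$.

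\textbf{Types $\tT$ and $\tD$.} Write $B=S\rtimes G$. First, $B$ is subfactorizable. For $S=TL_\mu$ it is a direct product. For $S=D_\ell$, let
\[
\widetilde G=\{(g,u)\in G\times\FF_\ell^\times:\chi(g)=\pm u\}
\]
act on $\ZZ_\ell$ through $u$. Then $B$ is the quotient of the group $\ZZ_\ell\rtimes\widetilde G$ by the closed subset $\{(1,\pm1)\}\subseteq\widetilde G$.

Hence the closed subset $L=\{(r,(s,\phi(r))):r\in K,\ s\in S\}$ of $K\times B$ is subfactorizable. In $\CC L$ put
\[
q_r=p_r\otimes p_{(1,\phi(r))}\quad(r\in K),\qquad q_b=p_{\phi^{-1}(g)}\otimes p_b\quad(b=(s,g),\ s\neq1).
\]
These projections have sum $\id$, include $e$, and are permuted by the dual. The $q_r$ multiply as in $K$, and \eqref{eq:fibre} shows that the other products are given by \eqref{eq:wedge}.
\end{proof}

\section{Forest fusion graphs of maximal valency}

In this section $H$ has exchange relations. Let $\kappa$ be its largest valency, and put $T=\{r:k_r=\kappa\}$, so that $\bar T=T$. For $r\in T$, the \textbf{stabilizer} $M_r=\{s:rs=\{r\}\}$ is a closed subset.

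\begin{lemma}\label{lem:stab}
The stabilizer $M=M_r$ does not depend on $r\in T$, and $w:=k(M)\le\kappa$. For all $r\in T$ and $s\in H$:
\begin{enumerate}[label=(\arabic*)]
\item if $|rs|=1$, then $rs\subseteq T$ and $s\bar s\subseteq M$;
\item $k(Ms)=\max\{k_s,w\}$;
\item if $k_s\ge w$, then $MsM=\{s\}$, and if $k_s<w$, then $|rs|=1$;
\item $Ms=sM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r\in T$. We first prove (1)--(3) with $M=M_r$.

If $|rs|=1$, then $k(rs)\le\kappa=k_r$. By Lemma~\ref{lem:val}, equality holds and $rs\bar s=\{r\}$. This is (1).

If $s'\in Ms$, then also $s\in Ms'$, so $rs'=rs$. Thus the black vertices in $Ms$ all have the same neighbours in $\Gamma_r$. Since $\Gamma_r$ has no 4-cycle,
\begin{equation}\label{eq:dichotomy}
|Ms|=1\quad\text{or}\quad|rs|=1 .
\end{equation}
In the first case $k(Ms)=k_s$. In the second case $Ms\bar s=M$ by (1), so $k(Ms)=w$ by Lemma~\ref{lem:val}. The same lemma gives $k(Ms)\ge\max\{k_s,w\}$, and (2) follows.

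If $k_s\ge w$, then (2) gives $Ms=\{s\}$ and $M\bar s=\{\bar s\}$, hence $MsM=\{s\}$. If $k_s<w$, then (2) gives $|Ms|>1$, hence $|rs|=1$ by \eqref{eq:dichotomy}. This is (3).

Next, $w\le k(rM)=\kappa$. By (3), every $t\in T$ satisfies $tM_r=\{t\}$, that is, $M_r\subseteq M_t$. By symmetry $M_r=M_t$.

For (4) we may assume $k_s<w$. Then $rs=\{t\}$ with $t\in T$, and $t\bar s=\{r\}$. So $t\bar sMs=rMs=\{t\}$, which means $\bar sMs\subseteq M_t=M$. Therefore $Ms\subseteq s\bar sMs\subseteq sM$. Applying this to $\bar s$ and taking duals gives the other inclusion.
\end{proof}

Next we need some information from the 3-box space. The relation between $|\bar rt|$ and paths of length two in the principal graph goes back to \cite{Liu16}.

\begin{lemma}\label{lem:proj}
Let $\PA$ be the exchange relation planar algebra of $H$. There are projections $y_r\in\PA_{3,+}$, $r\in H$, such that
\[
\tr_3(y_r)=\delta(k_r-1),\qquad\dim y_r\PA_{3,+}y_t=|\bar rt|-1 .
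\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:LL}, $\dim p_r\PA_{3,+}p_t=|\bar rt|$. Let $z$ be the central projection supporting the basic construction ideal $Ae_2A$. Then $zp_r\PA_{3,+}p_t=\CC\,p_re_2p_t$. This space is non-zero, because $e_2p_se_2=\delta^{-2}k_se_2$ for all $s$. In particular $zp_r$ is a minimal projection. It is equivalent to the minimal projection $e_2$, since $p_re_2\neq0$, so it has trace $\delta$. Take $y_r=(1-z)p_r$.
\end{proof}

\begin{proposition}\label{prop:top}
Suppose $\kappa>1$ and $M=\{1\}$. Then $H\cong S\rtimes G$, where $G=\Theta(H)$ and $S$ is either $TL_\mu$ with $\mu\in\mathcal J$ or $D_\ell$ with $\ell\ge5$ prime.
\end{proposition}
\begin{proof}
\textbf{Claim 1:} $H=G\sqcup T$, and $|st|=2$ for all $s,t\in T$.

Let $r\in T$. By Lemma~\ref{lem:stab}(1), applied to $r$ and $\bar r$, the leaves of $\Gamma_r$ are exactly its thin vertices. The neighbour of a leaf $g$ is $rg$ or $\bar rg$, according to the colour, and it lies in $T$. Since $M=\{1\}$, the group $G$ acts freely on $T$ by right multiplication. So no vertex is adjacent to two leaves.

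Take a longest path $v_0,v_1,v_2,\dots$ in the forest $\Gamma_r$. Every neighbour of $v_1$ other than $v_2$ is a leaf, so $v_1$ has degree $2$. Replacing $r$ by $\bar r$ swaps the colours, so we may assume that $v_0=g$ is black. Then $v_1=rg$, and $|\bar rr|=|\bar rrg|=2$.

By Lemma~\ref{lem:proj}, $y_r$ is a minimal projection. If $t$ is not thin, then $|\bar rt|\ge2$, so $y_r$ is equivalent to a subprojection of $y_t$. But $\tr_3(y_t)\le\tr_3(y_r)$, since $k_r$ is maximal. Hence $y_t$ is equivalent to $y_r$, and $t\in T$. Now Lemma~\ref{lem:proj} gives $|\bar st|=2$ for all $s,t\in T$.

\smallskip
\textbf{Claim 2:} $H=S\rtimes G$ for a closed subset $S$ whose only closed subsets are $\{1\}$ and $S$.

Let $r\in T$ be arbitrary. By Claim 1, each component of $\Gamma_r$ is a path with ends in $G$ and interior vertices in $T$. Right multiplication by $G$ acts on $\Gamma_r$ by colour-preserving automorphisms, freely on the vertices. If the two ends $g,h$ of a component had the same colour, then $g^{-1}h$ would reverse this path of even length and fix its middle vertex. So each component has exactly one black end.

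Let $S_r=\bigcup_{j\ge0}(\bar rr)^j$, a closed subset. The black vertices in the component of black $g$ form the set $S_rg$. Therefore
\[
H=\bigsqcup_{g\in G}S_rg,\qquad|S_r|=|H|/|G| .
\]
Fix $r$ and put $S=S_r$. Taking duals gives $H=GS$. For $t\in T$, write $t=gs$ with $g\in G$ and $s\in S$. Then $\bar tt=\bar ss\subseteq S$, so $S_t\subseteq S$, and $S_t=S$ by counting. In particular $gSg^{-1}=S_{grg^{-1}}=S$ for all $g\in G$, and $H=S\rtimes G$. A closed subset of $S$ other than $\{1\}$ contains some $t\in T$, hence contains $S_t=S$.

\smallskip
\textbf{Claim 3:} $S$ is $TL_\mu$ or $D_\ell$.

Choose $r\in S\setminus\{1\}$, and put $n=|S|$ and $\ell=2n-1$. The component of black $1$ in $\Gamma_r$ consists of both copies of $S$. It is a path
\[
a_0=1,\quad a_1=r,\quad a_2,\quad\dots,\quad a_\ell=1,
\]
whose black vertices $a_0,a_2,\dots,a_{\ell-1}$ enumerate $S$. Put $u_j=p_{a_j}$. For $2j+2<\ell$, the product $p_{\bar r}*p_r*u_{2j}$ is a combination of $u_0,u_2,\dots,u_{2j+2}$ in which $u_{2j+2}$ occurs. By induction, every $u_{2j}$ is a polynomial in the self-dual element $p_{\bar r}*p_r$. So all elements of $S$ are self-dual. Since $r=\bar r$, swapping the colours is an automorphism of the path, and $a_{\ell-j}=a_j$.

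Give the edge between $s$ and $t$ the weight $k_tN_{rs}^t/\kappa$, which is symmetric in $s,t$ by \eqref{eq:frob}. The weights at a vertex add up to its valency. So the weights along the path are $1,\kappa-1,1,\kappa-1,\dots$. In particular,
\[
u_1*u_1=\kappa u_0+(\kappa-1)u_2 .
\]
If $n=2$, then $a_2=a_1$ and $S=TL_{\kappa+1}$. Since $S$ is subfactorizable by Lemma~\ref{lem:closure}, we have $\kappa+1\in\mathcal J$ by \cite{Jon83}.

If $n\ge3$, then $a_1,\dots,a_4$ are interior vertices, and
\[
u_1*u_2=(\kappa-1)u_1+u_3,\qquad u_1*u_3=u_2+(\kappa-1)u_4 .
\]
Expanding $(u_1*u_1)*u_2=u_1*(u_1*u_2)$ and dividing by $\kappa-1$ gives
\[
u_2*u_2=\kappa u_0+(\kappa-2)u_2+u_4 .
\]
The elements $a_0,a_2,a_4$ are distinct, and $|a_2a_2|=2$ by Claim 1. Hence $\kappa=2$ and all the weights are $1$. So
\[
u_1*u_1=2u_0+u_2,\qquad u_1*u_j=u_{j-1}+u_{j+1}\quad(2\le j\le n-1),\qquad u_n=u_{n-1}.
\]
These relations determine the algebra with its basis $u_0,\dots,u_{n-1}$. They are satisfied by $1$ and the elements $\zeta^j+\zeta^{-j}$ of $\CC\ZZ_\ell$, where $\zeta$ generates $\ZZ_\ell$. Thus $S\cong\ZZ_\ell/\{\pm1\}$. Subgroups of $\ZZ_\ell$ give closed subsets of $S$, so $\ell$ is prime by Claim 2.
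\end{proof}

\begin{definition}
The \textbf{base} of $H$ is $H^\flat=H\setminus T$ if $\kappa>1$, and $H^\flat=\{1\}$ if $\kappa=1$.
\end{definition}

\begin{theorem}\label{thm:decomp}
Suppose $H\neq\{1\}$ has exchange relations. Then $H^\flat$ is a closed subset with exchange relations, and $H=H^\flat\wedge_\phi B$ with $\phi$ and $B$ as in Theorem~\ref{thm:key}.
\end{theorem}
\begin{proof}
Any closed subset of $H$ is subfactorizable and forest, so it has exchange relations. If $\kappa=1$, then $H$ is a group and $H=\{1\}\wedge H$ has type $\tG$. So assume $\kappa>1$. Let $B=H\dq M$, with quotient map $\pi$. By Lemma~\ref{lem:stab}, $\pi(s)=Ms$ has valency $\max\{1,k_s/w\}$ in $B$, and $MtM=\{t\}$ for $t\in T$.

\textbf{Case 1:} $w=\kappa$. Then $B$ is a group and $\pi$ is a grading. Let $s,s'\in H^\flat$, and suppose that $ss'$ contains some $t\in T$. Applying Lemma~\ref{lem:stab}(3) and (1) twice shows that $\bar tss'$ is a single element of $T$. But $1\in\bar tt\subseteq\bar tss'$ and $1\notin T$, a contradiction. So $H^\flat$ is closed. It contains $M$, because $1\in M$ and $k(M)=\kappa>1$. The restriction $\phi$ of $\pi$ to $H^\flat$ has kernel $M$, and its image misses $\pi(T)$. By Lemma~\ref{lem:recog}, $H=H^\flat\wedge_\phi B$ has type $\tG$.

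\textbf{Case 2:} $w<\kappa$. If $k_r>w$, then $MrMsM=rs$ for all $s$, by Lemma~\ref{lem:stab}(3) and (4). Hence
\begin{equation}\label{eq:quot}
\pi(t)\in\pi(r)\pi(s)\iff t\in rs .
\end{equation}
So $\Gamma_{\pi(r)}$ is isomorphic to the subgraph of $\Gamma_r$ induced on a set of coset representatives. The other elements of $B$ are thin. Thus $B$ is forest, and it has exchange relations by Lemmas~\ref{lem:closure} and~\ref{lem:sub}. Its largest valency is $\kappa/w>1$, attained on $\pi(T)$. By \eqref{eq:quot}, the stabilizer of these elements is trivial.

Proposition~\ref{prop:top} now gives $B=S\rtimes G$, with $B\setminus G=\pi(T)$. So $H^\flat=\pi^{-1}(G)$ is closed, and $\pi$ restricts to a surjective grading $\phi\colon H^\flat\to G$ with kernel $M$. By Lemma~\ref{lem:recog} and \eqref{eq:aut}, $H=H^\flat\wedge_\phi B$ has type $\tT$ or $\tD$.
\end{proof}

Theorems~\ref{thm:unitary} and~\ref{thm:decomp} together prove Theorem~\ref{thm:key}.

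\section{Classification of exchange relation planar algebras}

\subsection{Reduced chains}\label{sec:chains}

Let $\bC$ be a chain. We define fusion bialgebras $H_i$ with surjective gradings $\gamma_i\colon H_i\to G_i$. Start with $H_0=\{1\}$, and put
\[
H_i=H_{i-1}\wedge_{\phi_i\gamma_{i-1}}B_i,\qquad\gamma_i\colon H_i\xrightarrow{\ \pi\ }B_i\longrightarrow G_i,
\]
where the last map is the natural projection. Then $\gamma_i$ restricts to $\phi_i\gamma_{i-1}$ on $H_{i-1}$. Let $M_i$ be the kernel of $\phi_i\gamma_{i-1}$. By Theorem~\ref{thm:unitary}, $H(\bC):=H_m$ has exchange relations. We let $\PA(\bC)$ be its exchange relation planar algebra.

\begin{lemma}\label{lem:univ}
Every grading of $H_i$ is the composite of $\gamma_i$ with a unique group homomorphism.
\end{lemma}
\begin{proof}
This is clear for $i=0$. For $i\ge1$, choose $b\in H_i\setminus H_{i-1}$. Since $bM_i=\{b\}$, we have $M_i\subseteq\bar bb$. So every grading is trivial on $M_i$ and descends to $H_i\dq M_i=B_i$. In $TL_\mu$ with $\mu>2$, and in $D_\ell$, each element lies in some set $\bar ss$. So the grading descends further to $G_i$. Uniqueness holds because $\gamma_i$ is surjective.
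\end{proof}

\begin{lemma}\label{lem:reduced}
For $i\ge1$, the equality $H_i^\flat=H_{i-1}$ fails if and only if $i\ge2$, both $\phi_{i-1}$ and $\phi_i$ have the label $\tG$, and $\phi_i$ is injective.
\end{lemma}
\begin{proof}
Put $w=k(M_i)$. An element of $H_{i-1}$ has valency at most $w$, with equality exactly when it is alone in its fibre under $\phi_i\gamma_{i-1}$. The elements of $H_i\setminus H_{i-1}$ all have valency $w$, $(\mu-1)w$ or $2w$, for the labels $\tG$, $\tT(\mu)$ and $\tD(\ell,\chi)$ respectively. So the equality holds for the last two labels. It also holds for $i=1$ and the label $\tG$, as $H_1$ is then a group.

For $i\ge2$ and the label $\tG$, it fails exactly when $\phi_i\gamma_{i-1}$ has a singleton fibre. This means that $\phi_i$ is injective and $\gamma_{i-1}$ has a singleton fibre. By construction, $\gamma_{i-1}$ has one if and only if $\phi_{i-1}$ has the label $\tG$.
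\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show, by induction on $|H|$, that every $H$ with exchange relations comes from a reduced chain. If $H=\{1\}$, take $m=0$. Otherwise $H=H^\flat\wedge_\phi B$ by Theorem~\ref{thm:decomp}, and $H^\flat=H_{m-1}$ for a reduced chain of some length $m-1$. By Lemma~\ref{lem:univ}, $\phi=\phi_m\gamma_{m-1}$ for a homomorphism $\phi_m\colon G_{m-1}\to G$. Append $\phi_m$ with the label given by $B$. Then $H=H_m$, and the longer chain is reduced by Lemma~\ref{lem:reduced}.

Isomorphic chains clearly give isomorphic fusion bialgebras. Conversely, a reduced chain can be recovered from $H(\bC)$. By Lemma~\ref{lem:reduced}, the subsets $H_i$ are obtained by taking the base repeatedly. Lemma~\ref{lem:univ} determines $\gamma_i\colon H_i\to G_i$ up to a unique isomorphism, and $\phi_i$ is induced by the inclusion $H_{i-1}\subset H_i$. Next, $M_i=H_{i-1}\cap\ker\gamma_i$ and $B_i=H_i\dq M_i$. The kernel of $B_i\to G_i$ is $\{1\}$, $TL_\mu$ or $D_\ell$, which determines $\mu$ or $\ell$. In the last case, $\chi$ is the conjugation action of $\Theta(B_i)\cong G_i$ on this kernel. It does not depend on how the kernel is identified with $D_\ell$, since $\operatorname{Aut}(D_\ell)$ is abelian.

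Theorem~\ref{thm:landau}(3) transfers the bijection to planar algebras. The formulas for the dimension and the index follow from
\[
|K\wedge_\phi B|=|K|+|B|-|\phi(K)|,\qquad k(K\wedge_\phi B)=k(K)\,k(B)/|\phi(K)| .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:props}
Let $\bC$ be a reduced chain of length $m\ge1$, and let $\PA=\PA(\bC)$.
\begin{enumerate}[label=(\arabic*)]
\item $\PA$ has no non-trivial biprojection if and only if $H(\bC)$ is a group of prime order, $TL_\mu$ or $D_\ell$.
\item $\PA_{2,-}$ is abelian if and only if every $G_i$ is abelian and every $\chi$ is trivial.
\item $\PA$ is a non-trivial free product if and only if $\phi_i$ is the trivial homomorphism for some $i\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Biprojections correspond to closed subsets. If $m\ge2$, then $H_1$ is a non-trivial one. If $m=1$, then $H(\bC)$ is a group, $TL_\mu$ or $D_\ell$, and the statement is clear.

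(2) By \eqref{eq:wedge} and Lemma~\ref{lem:recog}, a wedge product is commutative if and only if both factors are. So $H(\bC)$ is commutative if and only if every $B_i$ is.

(3) The 2-box space of a free product is spanned by the elements $x\otimes e$ and $\id\otimes y$. So its fusion bialgebra is $K\wedge_1B$, where $K$ and $B$ belong to the factors and $1$ denotes the trivial grading.

Given non-empty chains $\bC'$ and $\bC''$, concatenate them by letting the first arrow of $\bC''$ start, as a trivial map, at the last group of $\bC'$. The result is reduced if and only if $\bC'$ and $\bC''$ are, since an arrow with the label $\tG$ has a non-trivial target. The set $H(\bC')$ lies in the kernel $M_i$ at every later step. So \eqref{eq:wedge} shows that the concatenation gives $H(\bC')\wedge_1H(\bC'')$. Free products preserve exchange relations \cite[Proposition 5.3]{Liu16}, so its planar algebra is the free product of $\PA(\bC')$ and $\PA(\bC'')$.

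Conversely, suppose $H(\bC)=K\wedge_1B$ comes from a non-trivial free product. Then $K$ and $B$ are subfactorizable, and their fusion graphs are subgraphs of those of $H(\bC)$. So they come from reduced chains. By uniqueness, $\bC$ is the concatenation of these chains.
\end{proof}

\subsection{Classification up to 7-dimension}

\begin{theorem}\label{thm:small}
The exchange relation planar algebras with abelian $\PA_{2,+}$ and $2\le\dim\PA_{2,\pm}\le7$ that are not non-trivial free products are exactly those in Table~\ref{tab:small}.
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cllc}
\toprule
Dimension&Fusion bialgebra or chain&Index&Families\\
\midrule
2&$\ZZ_2$, $TL_\mu$&$2,\ \mu$&2\\
3&$\ZZ_3$, $D_5$&$3,\ 5$&2\\
4&$V$, $D_7$, $TL_\mu\times\ZZ_2$&$4,\ 7,\ 2\mu$&4\\
5&$\ZZ_5$&$5$&1\\
\midrule
6&$\ZZ_6$, $\mathfrak S_3$, $D_{11}$&$6,\ 6,\ 11$&3\\
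&$\ZZ_2\xrightarrow{\tD(5,\chi)}\ZZ_2$&$10$&2\\
&$\ZZ_3\xrightarrow{\tT(\mu)}\ZZ_3$&$3\mu$&1\\
&$V\xrightarrow{\tT(\mu)}\ZZ_2$&$4\mu$&2\\
&$V\xrightarrow{\tG}V'$, with image of order 2&$8$&4\\
&$\ZZ_2\xrightarrow{\tT(\mu)}\ZZ_2\xrightarrow{\tT(\mu')}\ZZ_2$&$2\mu\mu'$&1\\
&$\ZZ_2\xrightarrow{\tT(\mu)}\ZZ_2\xrightarrow{\tG}V$, last arrow injective&$4\mu$&2\\
\midrule
7&$\ZZ_7$, $D_{13}$&$7,\ 13$&2\\
\bottomrule
\end{tabular}
\caption{Here $V,V'\in\{\ZZ_4,\ZZ_2\oplus\ZZ_2\}$ and $\mu,\mu'\in\mathcal J$. The first arrow $\{1\}\xrightarrow{\tG}G_1$ of each displayed chain is omitted.}
\label{tab:small}
\end{table}

\begin{proof}
Chains of length 1 give the groups, $TL_\mu$, and $D_\ell$ of dimension $(\ell+1)/2$. Let $m\ge2$. By Corollary~\ref{cor:props}(3), the maps $\phi_2,\dots,\phi_m$ are non-trivial. So $G_1\neq\{1\}$, and the dimension is $|G_1|+\nu_2+\dots+\nu_m$. Here $\nu_i=|B_i|-|\phi_i(G_{i-1})|$ is a positive multiple of $|\phi_i(G_{i-1})|\ge2$. Hence $|G_1|\le5$ and $m\le3$.

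If $|G_1|=4$, then $m=2$ and $\nu_2=2$. So $\phi_2$ has image of order 2, and its label is $\tT(\mu)$, or $\tG$ with $|G_2|=4$.

If $|G_1|$ is prime, then $\phi_2$ is injective. As the chain is reduced, $\phi_2$ is an isomorphism with a label $\tT$ or $\tD$. This excludes $|G_1|=5$. For $|G_1|=3$ it leaves $m=2$ and the label $\tT(\mu)$. For $|G_1|=2$, either $m=2$ and $\nu_2\in\{2,4\}$, or $m=3$ and $\nu_2=\nu_3=2$.

These are the chains in the table. In each case the arrows are unique up to isomorphism of chains.
\end{proof}

Every reduced chain splits uniquely at its trivial arrows. Let $b_j$ be the number of families of dimension $j+1$ in Table~\ref{tab:small}, and let $t_j$ be the number of all families of that dimension. Then $t_0=1$ and $t_j=\sum_{i=1}^jb_it_{j-i}$, which gives Table~\ref{tab:count}.

\begin{remark}
The rows of dimension 3, 4 and 5 are the results of \cite{BJ00,BJ03}, \cite{Liu16} and \cite{LL24}. The totals $6$, $20$ and $61$ agree with the numbers $5+1$, $15+5$ and $41+18+2$ of graphs that pass the associative positivity criterion in the tables of \cite{LL24}.
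\end{remark}

\begin{example}
The chain $\ZZ_4\xrightarrow{\tT(\mu)}\ZZ_2$ gives a commutative fusion bialgebra of dimension 6 with $\Theta(H)=\ZZ_4$. It is not a group, $D_{11}$ or a free product. It is not a tensor product either, because the thin groups of factors of dimensions 2 and 3 have no element of order 4. So groups, $TL_\mu$ and $D_\ell$ do not generate all examples under free and tensor products, even when both 2-box algebras are abelian. Another example is $\ZZ_2\xrightarrow{\tD(5,\chi)}\ZZ_2$ with $\chi\neq1$. It is the 2-box space of the group-subgroup subfactor for $\ZZ_2\subset\ZZ_5\rtimes\FF_5^\times$, and its convolution is not commutative.
\end{example}

\subsection{Non-abelian 2-boxes}

Since $e$ is minimal and central, a non-abelian 2-box algebra has dimension at least 5. In dimension 5 it is $\CC\oplus M_2(\CC)$. The next bound needs no skein relation.

\begin{proposition}\label{prop:45}
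If $\PA$ is an irreducible subfactor planar algebra with $\PA_{2,+}\cong\PA_{2,-}\cong\CC\oplus M_2(\CC)$, then $\dim\PA_{3,+}\ge45$.
\end{proposition}
\begin{proof}
Left multiplication by $A$ and its two conjugates under rotation are three commuting $*$-representations of $A$ on $\PA_{3,+}$. They attach a 2-box at each of the three shaded boundary intervals. The vector $v=\delta e_2$ is the Temperley-Lieb diagram with a single shaded region. So $\langle(a\otimes b\otimes c)v,v\rangle$ is a closed necklace of three 2-boxes. For a suitable ordering of the three representations it equals $\delta^{-1}\omega(a\otimes b\otimes c)$, where
\[
\omega(a\otimes b\otimes c)=\tau(a*b*c).
\]
Hence $\dim\PA_{3,+}$ is at least the dimension of the GNS space of the positive functional $\omega$ on $A^{\otimes3}$. A summand $M_d(\CC)$ of $A^{\otimes3}$ contributes $d$ times the rank of the density matrix of $\omega$ on it.

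Put $\mu=\delta^2>1$ and $f=\id-e$. We have $\omega(e\otimes e\otimes e)=1$. The value on $e\otimes f\otimes f$ and on its permutations is $\mu-1\neq0$. These four summands contribute at least $1+3\cdot4=13$. It remains to show that the density matrix on $M_2(\CC)^{\otimes3}$ has rank at least $4$.

The dual acts as an orthogonal involution on the traceless self-adjoint elements of $fA\cong M_2(\CC)$. So we can choose Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ with $\bar\sigma_j=\epsilon_j\sigma_j$ and $\epsilon_j=\pm1$. The dual reverses products, so $\epsilon_1\epsilon_2\epsilon_3=-1$. After relabelling, $\epsilon=(-1,-1,-1)$ or $\epsilon=(1,1,-1)$.

By \eqref{eq:conv}, the summand $M_2(\CC)$ of $(A,*)$ is $\ker\tr$, and its unit is $q=e-\id/\mu$. Its traceless part is $\ker\tr\cap\ker\tau$, which is again the span of the $\sigma_j$. We have
\[
\tau(q)=(\mu-1)/\mu,\qquad\tau(\sigma_i*\sigma_j)=\delta_{ij}\epsilon_j(\mu-1).
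\]
The anticommutator of two traceless $2\times2$ matrices is a scalar. Hence the $\sigma_j$ anticommute under convolution, and $\sigma_j*\sigma_j=\epsilon_j\mu q$. Their triple product is therefore central, with square $-\epsilon_1\epsilon_2\epsilon_3\mu^3q=\mu^3q$. So $\sigma_1*\sigma_2*\sigma_3=\pm\mu^{3/2}q$. Also, by \eqref{eq:conv},
\[
f*\sigma_j=\sigma_j*f=-\sigma_j,\qquad f*f=(\mu-1)e+(\mu-2)f .
\]
These formulas give $\omega$ on all tensor products of $f,\sigma_1,\sigma_2,\sigma_3$. The density matrix on $M_2(\CC)^{\otimes3}$ is $(\mu-1)/8$ times
\[
R=(\mu-2)-\sum_{j=1}^3\epsilon_jZ_j\pm\sqrt\mu\,W,
\]
where
\begin{align*}
Z_j&=\sigma_j\otimes\sigma_j\otimes1+\sigma_j\otimes1\otimes\sigma_j+1\otimes\sigma_j\otimes\sigma_j,\\
W&=\sum_{\theta\in\mathfrak S_3}\operatorname{sgn}(\theta)\,\sigma_{\theta(1)}\otimes\sigma_{\theta(2)}\otimes\sigma_{\theta(3)} .
\end{align*}

The operator $W$ anticommutes with the flip of the first two factors. So its compression to $E=\operatorname{Sym}^2\CC^2\otimes\CC^2$ is zero. Write $E=\operatorname{Sym}^3\CC^2\oplus E'$, with $\dim E'=2$. The operator $Z=Z_1+Z_2+Z_3$ is twice the sum of the three flips, minus $3$. It acts as $3$ on $\operatorname{Sym}^3\CC^2$ and as $-3$ on $E'$.

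If $\epsilon=(-1,-1,-1)$, the compression of $R$ to $E$ is $\mu-2+Z$. It acts as $\mu+1$ on the 4-dimensional space $\operatorname{Sym}^3\CC^2$.

If $\epsilon=(1,1,-1)$, the compression is $\mu-2-Z+2Z_3$. Let $E''\subset\operatorname{Sym}^3\CC^2$ be spanned by the tensor cubes of the two eigenvectors of $\sigma_3$. The operator $Z_3$ is $3$ on $E''$ and $-1$ on its orthogonal complement. So the compression acts as $\mu+1$ on $E''$ and as $\mu-1$ on $E'$.

In both cases $R$ has rank at least $4$. Thus $\dim\PA_{3,+}\ge13+8\cdot4=45$.
\end{proof}

\begin{proposition}\label{prop:E6}
There is an exchange relation planar algebra of index $4+2\sqrt3$ with $\PA_{2,+}\cong\PA_{2,-}\cong\CC\oplus\CC\oplus M_2(\CC)$.
\end{proposition}
\begin{proof}
The even part of the $E_6$ subfactor is a unitary fusion category with simple objects $\mathbf 1,\alpha,\rho$ and fusion rules
\[
\alpha^2=\mathbf 1,\qquad\alpha\rho=\rho\alpha=\rho,\qquad\rho^2=\mathbf 1\oplus\alpha\oplus2\rho;
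\]
see for instance \cite{Izu15}. The self-dual object $\rho$ has dimension $1+\sqrt3$. It defines an irreducible subfactor planar algebra $\mathcal S$ of index $4+2\sqrt3$, with $\mathcal S_{j,\pm}\cong\operatorname{End}(\rho^j)$. Both 2-box algebras are $\CC\oplus\CC\oplus M_2(\CC)$. Put $A=\mathcal S_{2,+}$.

Since $\rho^3=6\rho\oplus2\cdot\mathbf 1\oplus2\alpha$, the quotient of $\mathcal S_{3,+}$ by the ideal $Ae_2A\cong M_6(\CC)$ is $M_2(\CC)\oplus M_2(\CC)$. Its summands act on the spaces $\operatorname{Hom}(\beta,\rho^3)$ for $\beta=\mathbf 1,\alpha$. By Frobenius reciprocity, each of these is isomorphic to $\operatorname{Hom}(\rho,\rho^2)$ as a module over $A=\operatorname{End}(\rho^2)\otimes1$. The same holds over $\hat A=1\otimes\operatorname{End}(\rho^2)$. So the images $A_1$ of $A$ and $A_2$ of $\hat A$ in the quotient are unital subalgebras isomorphic to $M_2(\CC)$.

The space $A_1A_2$ is an $A_1$-$A_2$ bimodule, so its dimension is $4$ or $8$. If it is $4$, then $A_1=A_1A_2=A_2$. If it is $8$, then $A_1A_2$ is the whole quotient. Either way $A_2A_1\subseteq A_1A_2$, which is \eqref{eq:exchange} for $A$. Take $\PA$ to be the planar subalgebra of $\mathcal S$ generated by $A$.
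\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonab}]
An exchange relation planar algebra with 5-dimensional 2-boxes has $\dim\PA_{3,+}\le41$, by Theorem~\ref{thm:landau}(2). By Proposition~\ref{prop:45}, one of its 2-box algebras is abelian. This gives the lower bound, and Proposition~\ref{prop:E6} attains it. In dimension 5, Theorem~\ref{thm:small} therefore applies to $\PA$ or to its dual. The planar algebra $\PA^{\ZZ_5}$ is self-dual, and the dual of a free product is a free product. This proves the last statement.
\end{proof}

\section{Outlook}

What remains is the case in which neither 2-box algebra is abelian. Proposition~\ref{prop:E6} shows that small examples there need not come from Kac algebras. Our method does not apply directly, since the fusion graphs acquire multiplicities and the argument with leaves is no longer available.

\begin{question}
What are all the exchange relation planar algebras with $\PA_{2,+}\cong\PA_{2,-}\cong\CC\oplus\CC\oplus M_2(\CC)$?
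\end{question}

Together with Theorem~\ref{thm:small}, an answer would complete the classification in dimension 6. The category used in Proposition~\ref{prop:E6} is a near-group category in the sense of \cite{Izu15}, which suggests a source of further examples.

\begin{question}
For which unitary near-group categories do the 2-boxes of the non-invertible simple object satisfy the exchange relation?
\end{question}

\end{document}
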